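\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{ass}[subsection]{Assumption}

\numberwithin{equation}{section}
\newcommand{\A}{{\mathcal A}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\mdr}{mdr}

\begin{document}

\title[The Pascal octic of Ziegler's line arrangements]
{From a normal form for hexagons to the Pascal octic of Ziegler's line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sides and the main diagonals of a hexagon form an arrangement of nine lines, of the type studied by Ziegler and by Yuzvinsky. Dimca and Sticlaru have proved that its formality and the minimal degree of its Jacobian syzygies depend only on whether the six vertices lie on a conic. When they do, the saturated Jacobian ideal contains an extra octic, which has the Pascal line as a component. We give a short, self-contained proof of these results, with no choice of coordinates and no separate treatment of singular conics. The proof yields closed formulas for the octic and for the syzygy of degree five.
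\end{abstract}

\maketitle

\section{Introduction}

Let $\A:f=0$ be an arrangement of $d$ lines in the complex projective plane $\PP^2$, where $f\in S=\C[x,y,z]$ is a product of $d$ linear forms. We write $J=(f_x,f_y,f_z)$ for the Jacobian ideal, $I$ for its saturation with respect to $(x,y,z)$, and
$$D_0(f)=\{\rho\in S^3 \ : \ \rho\cdot\nabla f=0\}$$
for the graded module of Jacobian syzygies. The least degree of a nonzero syzygy is denoted by $\mdr(f)$. The linear relations among the $d$ factors of $f$ form a subspace $F(\A)\subset\C^d$, and $\A$ is called {\it 2-formal} when the relations with three terms span $F(\A)$.

The intersection lattice of $\A$ determines neither $\mdr(f)$, as shown by Ziegler \cite[Example 8.7]{Z}, nor 2-formality, as shown by Yuzvinsky \cite[Example 2.2]{Y}. Both examples come from a hexagon $\HH$ with vertices $A_1,\ldots,A_6$. With indices read modulo $6$, let $L_j:\ell_j=0$ be the side $A_jA_{j+1}$ and let $L_j':\ell_j'=0$ be the diagonal $A_jA_{j+3}$, where $\ell'_{j+3}=\ell'_j$. From now on
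$$\A:f=\ell_1\ell_2\ell_3\ell_4\ell_5\ell_6\,\ell_1'\ell_2'\ell_3'=0,$$
and the following hypothesis is in force.

\begin{ass}
\label{ass}
The nine lines are distinct, the vertices of $\HH$ are six triple points of $\A$, and every other singular point of $\A$ is a node.
\end{ass}

Schenck \cite[Example 13]{Sch} observed that the special member of Ziegler's pair has its vertices on a conic. Dimca and Sticlaru \cite{DS} then settled the case of an arbitrary hexagon satisfying Assumption \ref{ass}; for a recent application see \cite{DP}. In this note we give a simpler proof of their main results, namely \cite[Theorem 1.6, Corollary 1.7 and Theorem 1.8]{DS}. These are contained in the three theorems below. In the first one, we replace their existence statement by a formula.

\begin{thm}
\label{thmA}
Suppose that the vertices of $\HH$ lie on a conic, smooth or not. Then the forms $\ell_j$ can be scaled so that $\ell_j-\ell_{j-1}$ is an equation of $L_j'$ for every $j$. After this scaling the following hold.
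\begin{enumerate}
\item One has $\ell_1+\ell_4=\ell_2+\ell_5=\ell_3+\ell_6$. This linear form $\ell$ defines the Pascal line, that is, the line through the three points $L_j\cap L_{j+3}$.
\item The quartic
$$q=\ell_2\ell_3\ell_5\ell_6+\ell_1\ell_3\ell_4\ell_6+\ell_1\ell_2\ell_4\ell_5$$
is nonzero and vanishes at the twelve points $A_j$ and $L_j\cap L_{j+2}$.
\item The octic
$$h=\ell\,\ell_1'\ell_2'\ell_3'\,q=\frac{f}{\ell_1}+\cdots+\frac{f}{\ell_6}$$
lies in $I_8\setminus J_8$, and $I_8=J_8\oplus\C h$.
\item The arrangement $\A$ is not 2-formal.
\end{enumerate}
\end{thm}

\begin{thm}
\label{thmB}
If no conic contains the vertices of $\HH$, then $I_8=J_8$ and $\A$ is 2-formal.
\end{thm}

\begin{thm}
\label{thmC}
One has $\mdr(f)=5$ if the vertices of $\HH$ lie on a conic, and $\mdr(f)=6$ otherwise.
\end{thm}

The proofs in \cite{DS} rest on three rank computations in coordinates: one for a smooth conic, one for a pair of lines, and one, with a $6\times 9$ matrix, for vertices not on a conic. They also use outside results on linear resolutions, on defects of linear systems \cite{Bull13}, on the addition of a line to a curve, and on Castelnuovo--Mumford regularity. A second approach is due to DiPasquale, Sidman and Traves \cite{DST}, who relate $I_{d-1}$ to formality, and formality to the rigidity of frameworks. The framework here is $K_{3,3}$, and for real hexagons the conic enters through the work of Bolker and Roth \cite{BR}. This approach does not by itself give the factorization of $h$ or the value of $\mdr(f)$.

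Our proof needs none of these results. At each vertex, one side is a linear combination of the previous side and the diagonal. Going once around $\HH$ produces a {\it single number} $\mu$, and $\mu=1$ exactly when $\HH$ is inscribed in a conic. In that case the factorization of $h$ is just the identity
$$\frac1{\ell_j}+\frac1{\ell_{j+3}}=\frac{\ell}{\ell_j\ell_{j+3}}.$$
For Theorem \ref{thmC} we write down syzygies of degrees $5$ and $6$, and we get the lower bounds by restricting a syzygy to the nine lines.

Several ingredients are known, although we prove all that we use. The condition $\mu=1$ is a form of Carnot's criterion for the triangle of diagonals. Comparing two equations of a conic along a diagonal, as in Lemma \ref{lemN}, is the device in the proof of Pascal's Theorem in Salmon's book \cite{Sal}. Lemma \ref{lemI} is in substance a special case of \cite[Theorem 6.2]{DST}, and its equations also occur, in coordinates, in \cite{DS}. Restricting derivations to a line is a standard technique, see \cite[Proposition 4.45]{OT}. Finally, the constants $c_{AP}$ in the proof of Theorem \ref{thmC} are a projective version of the stresses in \cite{BR}.

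\section{Proof of the three theorems}

By Assumption \ref{ass}, the only lines of $\A$ through $A_j$ are $L_{j-1}$, $L_j$ and $L_j'$. Thus each line of $\A$ contains exactly two vertices and four nodes. Moreover the diagonals are not concurrent, so $\ell_1',\ell_2',\ell_3'$ is a basis of $S_1$. Up to scalars there are exactly six relations with three terms, one at each vertex:
\begin{equation}
\label{eqR}
R_j:\quad \ell_j=a_j\ell_{j-1}+b_j\ell_j',\qquad a_j,b_j\in\C^*.
\end{equation}
The product $\mu=a_1a_2\cdots a_6$ does not change when the nine forms are rescaled.

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

We begin with the geometric meaning of $\mu$.

\begin{lem}
\label{lemN}
The vertices of $\HH$ lie on a conic if and only if $\mu=1$. In this case the $\ell_j$ can be scaled so that all $a_j=1$. Then the equations $m_j=\ell_j-\ell_{j-1}$ of the diagonals satisfy $m_{j+3}=-m_j$, the forms
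\begin{equation}
\label{eqQ}
\ell=\ell_j+\ell_{j+3}\quad\text{and}\quad Q=\ell_j\ell_{j+3}-m_jm_{j+1}
\end{equation}
do not depend on $j$, and $Q$ is prime to $f$.
\end{lem}

\begin{proof}
Let $G=0$ be a conic through the vertices. No three of the points $A_j$, $A_{j+1}$, $A_{j+3}$, $A_{j+4}$ are collinear, so the conics through them form a pencil, and
$$G=\alpha_j\ell_j\ell_{j+3}+\beta_j\ell_j'\ell_{j+1}'$$
with constants depending only on $j$ modulo $3$. Here $\alpha_j\neq0$, because $G$ vanishes at $A_{j+2}$ and $\ell_j'\ell_{j+1}'$ does not. Restrict the expressions with indices $j$ and $j-1$ to $L_j'$. By \eqref{eqR} we get $\alpha_ja_ja_{j+3}=\alpha_{j-1}$, and the product of these equalities for $j=1,2,3$ gives $\mu=1$.

Conversely, let $\mu=1$. Dividing $\ell_j$ by $a_1\cdots a_j$ for $j=1,\ldots,6$ makes all the $a_j$ equal to $1$. Since $m_1+\cdots+m_6=0$ and $\ell_1',\ell_2',\ell_3'$ are independent, we have $m_j+m_{j+3}=0$. This says that $\ell$ does not depend on $j$. The same is true for $Q$, because
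$$\ell_j\ell_{j+3}-\ell_{j-1}\ell_{j+2}=m_j(\ell_{j+2}-\ell_j)=m_jm_{j+1}-m_{j-1}m_j.$$
Each of $\ell_j$ and $m_j$ divides exactly one of the two terms of $Q$ in \eqref{eqQ}, so $Q$ is nonzero and prime to $f$. Both terms vanish at $A_j$, so the conic $Q=0$ contains all the vertices.
\end{proof}

Next we describe $I_8$. We set $X=(x,y,z)$ and let $\la$ run through the nine factors of $f$. Let $W\subset\C^9$ be the space of vectors $w=(w_\la)=(w_1,\ldots,w_6,w_1',w_2',w_3')$ which satisfy the relations \eqref{eqR}, that is
\begin{equation}
\label{eqW}
w_j=a_jw_{j-1}+b_jw_j'\quad\text{for all } j,
\end{equation}
where $w'_{j+3}=w'_j$. Equivalently, $w\in W$ when for each $p\in\PP^2$ there is a $v\in\C^3$ such that $w_\la=\la(v)$ for all the $\la$ vanishing at $p$. Indeed, these $\la$ are independent unless $p$ is a vertex.

\begin{lem}
\label{lemI}
The map $w\mapsto h_w=\sum_\la w_\la f/\la$ is an isomorphism $W\to I_8$. It takes $W_0=\{(\la(v))_\la : v\in\C^3\}$ onto $J_8$.
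\end{lem}

\begin{proof}
The map is injective, since $h_w=w_\la f/\la$ on the line $\la=0$. The product rule
\begin{equation}
\label{eqP}
v\cdot\nabla f=\sum_\la\la(v)\,f/\la
\end{equation}
gives the claim about $W_0$. By the Nullstellensatz, an octic $g$ is in $I$ exactly when the ideal $(J:g)$ has no zero in $\PP^2$. This means that for each $p\in\PP^2$ one can write $g=v\cdot\nabla f$, where $v$ is a triple of rational functions on $\PP^2$ regular at $p$.

Let $w\in W$. Given $p$, choose $v\in\C^3$ as in the second description of $W$. By \eqref{eqP}, the difference $h_w-v\cdot\nabla f$ is a linear combination of the octics $f/\la$ with $\la(p)\ne0$. Euler's formula gives $f/\la=\frac{X}{9\la}\cdot\nabla f$, and hence $h_w\in I_8$.

Now let $g\in I_8$, and let $w_\la$ be the restriction of the rational function $g/(f/\la)$ to the line $\la=0$. Given $p$, write $g=v\cdot\nabla f$ with $v$ regular at $p$. By \eqref{eqP} we have $w_\la=\la(v)$ on each line of $\A$ through $p$. So every $w_\la$ is regular on a whole projective line, hence constant, and $w_\la=\la(v(p))$ when $\la(p)=0$. Therefore $w\in W$. The octic $g-h_w$ vanishes on nine lines, so $g=h_w$.
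\end{proof}

Since $\ell_1',\ell_2',\ell_3'$ is a basis of $S_1$, we have $W=W_0\oplus W_1$, where $W_1\subset W$ is defined by $w_1'=w_2'=w_3'=0$. On $W_1$ the equations \eqref{eqW} read $w_j=a_jw_{j-1}$. Hence
\begin{equation}
\label{eqD}
\dim I_8/J_8=\dim W/W_0=\dim W_1=
\begin{cases}1&\text{if }\mu=1,\\0&\text{if }\mu\ne1.\end{cases}
\end{equation}
Moreover $W_0$ is the annihilator of $F(\A)$, and $W$ is the annihilator of $R_1,\ldots,R_6$. So $\A$ is 2-formal if and only if $W=W_0$. Together with Lemma \ref{lemN}, this proves Theorem \ref{thmB} and part (4) of Theorem \ref{thmA}.

Suppose now that $\mu=1$, and scale the $\ell_j$ as in Lemma \ref{lemN}. By \eqref{eqQ} the form $\ell$ is nonzero and vanishes at the points $L_j\cap L_{j+3}$, which gives (1). The space $W_1$ is spanned by the vector with $w_1=\cdots=w_6=1$. Thus $I_8/J_8$ has as a basis the class of
$$h_w=f\sum_{j=1}^3\Big(\frac1{\ell_j}+\frac1{\ell_{j+3}}\Big)
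=f\sum_{j=1}^3\frac{\ell}{\ell_j\ell_{j+3}}=\ell\,\ell_1'\ell_2'\ell_3'\,q.$$
This proves (3), and shows that $q\ne0$. Each term of $q$ omits just one pair of opposite sides, so it vanishes wherever two non-opposite sides meet. This proves (2). \qed

\begin{rk}
The octics in $I$ divisible by $\ell_1'\ell_2'\ell_3'$ are the $h_w$ with $w\in W_1$. So, up to a scalar, $q$ is the only quartic with $\ell\,\ell_1'\ell_2'\ell_3'\,q\in I$. In \cite[Remark 2.3]{DS} uniqueness is obtained when $q$ is irreducible.
\end{rk}

\subsection{Proof of Theorem \ref{thmC}}

Fix a vector in $\C^3$ representing each vertex, and denote it by the same letter. In view of Lemma \ref{lemN}, the theorem follows from the next three steps.

\medskip

\noindent{\it Step 1. One always has $\mdr(f)\le6$.}
We use the local derivation of \cite[Theorem 1.3]{Der}. Let $A$ be a vertex and let $g$ be the product of the six factors of $f$ not vanishing at $A$. Then $A\cdot\nabla f=(f/g)\,A\cdot\nabla g$, so $9gA-(A\cdot\nabla g)X$ is a syzygy of degree $6$. It is nonzero, as its cross product with $X$ is nonzero.

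\medskip

\noindent{\it Step 2. If $\mu=1$, then $\mdr(f)\le5$.}
With the notation of Lemma \ref{lemN}, we have $Q=U_k-V_k$ for the four pairs
$$(U_k,V_k)=(\ell_k\ell_{k+3},\,m_km_{k+1})\ \text{ for }k=1,2,3,\qquad (U_4,V_4)=(\ell_1\ell_3,\,m_1\ell_2).$$
The fourth comes from the first, since $\ell_4=\ell_3-m_1$ and $\ell_2=\ell_1+m_2$. Computing modulo $Q$ in the ring $S[1/f]$, we get
$$\eta_k:=\frac{\nabla U_k}{U_k}-\frac{\nabla V_k}{V_k}\equiv\frac{\nabla Q}{V_k}\equiv n_k\,\frac{\nabla Q}{m_1m_2m_3},$$
where $(n_1,n_2,n_3,n_4)=(m_3,m_1,-m_2,\ell_5)$. For $k=4$ this uses $m_2m_3\equiv\ell_2\ell_5$. Four linear forms in three variables satisfy a nontrivial relation $\sum\gamma_kn_k=0$, and then
$$\eta:=\sum\gamma_k\eta_k\equiv0 \pmod Q.$$
We have $\eta\ne0$, since $\eta_4\neq0$ and, for $k\le3$, only $\eta_k$ has a pole along $L_{k+3}$. As $X\cdot\eta=0$ and $X\cdot\nabla f\ne0$, it follows that $\eta\times\nabla f\ne0$. The entries of this vector are polynomials of degree $7$, because $(\nabla\la/\la)\times\nabla f=\nabla\la\times\nabla(f/\la)$. They are divisible by $Q$ in $S[1/f]$, hence in $S$, since $Q$ is prime to $f$. Therefore
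\begin{equation}
\label{eqS}
\rho=\frac{\eta\times\nabla f}{Q}
\end{equation}
is a nonzero element of $D_0(f)_5$.

\medskip

\noindent{\it Step 3. If $\mdr(f)\le5$, then $\mdr(f)=5$ and $\mu=1$.}
Let $\rho$ be a nonzero syzygy of degree $r\le5$, and put $\omega=X\times\rho$. Then $\omega\times\nabla f=9f\rho$. Hence $\omega\ne0$, and on each line $\la=0$ we have $\omega=g_\la\nabla\la$ for a binary form $g_\la$ of degree $r+1$. Where two lines meet, $\omega$ is a multiple of two independent vectors, so it vanishes. Thus each $g_\la$ vanishes at six distinct points. Some $g_\la$ is nonzero, since $\deg\omega<9$, and so $r=5$.

Let $A$ and $P$ be the vertices on the line $\la=0$. On this line $\nabla f=(f/\la)\nabla\la$. The form $f/\la$ has double zeros at $A$ and $P$ and simple zeros at the four nodes, while the sextic $g_\la$ vanishes at these same six points. Hence
\begin{equation}
\label{eqC}
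st\,\omega(sA+tP)=c_{AP}\,\nabla f(sA+tP)\quad\text{for all } s,t\in\C,
\end{equation}
with constants $c_{AP}=c_{PA}$ which are not all zero.

Fix a vertex $A$, and let $P_1,P_2,P_3$ be the vertices joined to it by lines of $\A$, with indices modulo $3$. Put
$$\la_i=\det(A,P_i,X),\qquad \delta_i=\det(A,P_{i+1},P_{i+2})\ne0,$$
and write $f=u\la_1\la_2\la_3$, so that $u(A)\ne0$. Let $M$ be the Jacobian matrix of $\omega$ at $A$. Setting $s=1$ in \eqref{eqC} and comparing the coefficients of $t^2$, we find
$$MP_i=c_{AP_i}\,u(A)\,\la_{i+1}(P_i)\,\la_{i+2}(P_i)\,\nabla\la_i
=-c_{AP_i}\,u(A)\,\delta_{i+1}\delta_{i+2}\,\nabla\la_i.$$
By Cramer's rule $\sum\delta_iP_i$ is a multiple of $A$, and by Euler's formula $MA=6\,\omega(A)=0$. So $\sum\delta_iMP_i=0$, which means that
\begin{equation}
\label{eqE}
\sum_{i=1}^3c_{AP_i}\det(A,P_i,X)=0.
\end{equation}
For $A=A_j$, the relation \eqref{eqE} is a multiple of $R_j$, and these six multiples are not all zero. Their sum in $\C^9$ is zero, since each line $AP$ occurs once at $A$ and once at $P$, with opposite signs. So $R_1,\ldots,R_6$ are linearly dependent. Then $\dim W>3=\dim W_0$, and \eqref{eqD} gives $\mu=1$. \qed

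\section{The octic and the quintic syzygy of Ziegler's arrangement}

As an illustration we take Ziegler's arrangement, in the coordinates of \cite[Section 3]{DS}. Its diagonals are the coordinate lines, and its sides, scaled as in Lemma \ref{lemN}, are
\begin{align*}
\ell_1&=2x-2y+2z,&\ell_2&=2x-2y+z,&\ell_3&=2x+y+z,\\
\ell_4&=-2x+y+z,&\ell_5&=-2x+y+2z,&\ell_6&=-2x-2y+2z.
\end{align*}
Thus $(m_1,m_2,m_3)=(4x,-z,3y)$, and \eqref{eqQ} gives the Pascal line and the conic:
$$\ell=3z-y,\qquad Q=-2(x-y-z)(2x-y+z).$$
Substituting $\ell_j\ell_{j+3}=Q+m_jm_{j+1}$ in Theorem \ref{thmA}, we get
$$q=3Q^2-2Q\,(12xy+4xz+3yz)+12xyz\,(4x+3y+z).$$
This is $4$ times the quartic $q_Z$ found by computer in \cite{DS}. In Step 2 we may take $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)=(-2,3,-12,6)$, so a syzygy of degree $5$ is given by \eqref{eqS} with
$$\eta=\nabla\log\frac{x^8\,y^9\,\ell_1^4\,\ell_5^3}{z\,\ell_2^3\,\ell_3^6\,\ell_4^2\,\ell_6^{12}}.$$

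\end{document}
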